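\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\cC}{\mathcal C}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}\newcommand{\fm}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\title[A formula for jumping numbers in arbitrary dimension]
{A formula for jumping numbers in a normal local ring of arbitrary dimension}
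\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the jumping numbers supported at a prescribed divisor of a log
resolution, for any ideal in a local ring of a $\Q$-Gorenstein normal complex
variety of any dimension. The answer is expressed by a semigroup attached to
the divisor. In a two-dimensional normal local ring of any characteristic we
obtain a closed formula, which contains that of Hyry and J\"arvilehto. In
dimension three we show that the semigroup cannot be replaced by numerical
data of the resolution, and that characteristic zero is necessary.
\end{abstract}

\maketitle

\section{Introduction}

The multiplier ideals $\cJ(\fa^\xi)$ of an ideal $\fa$ shrink as $\xi$ grows,
and the parameters at which they drop are the jumping numbers of $\fa$. Every
drop is caused by some of the prime divisors on a log resolution, so one can
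ask which jumping numbers belong to a given divisor. Hyry and J\"arvilehto
answered this by a formula \cite[Theorem 23]{HJ2} under four assumptions: the
ring is two-dimensional, it is regular, its residue field is algebraically
closed, and the ideal has finite colength. Our aim is to remove these
assumptions.

The formula of \cite{HJ2} extends the one found by J\"arvilehto \cite{J} for
simple ideals (see also \cite{N}). At a rational surface singularity, jumping
numbers can be computed by the algorithms of Tucker \cite{T} and of
Alberich-Carrami\~nana, \`Alvarez Montaner and Dachs-Cadefau \cite{AAD}. Their
multiplicities were determined in \cite{AADG}, and later by Koltai, L\'aszl\'o
and N\'emethi \cite{KLN} at every complex normal surface singularity. In
higher dimensions Budur \cite{B} expressed multiplicities as Euler
characteristics, and Baumers and Dachs-Cadefau \cite{BD} gave an algorithm
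producing candidates. These formulas and algorithms concern the jumping
numbers taken together. Individual divisors are studied in \cite{ST}, \cite{T}
and \cite{BV} through the notion of contribution, which is more restrictive
than the one used in \cite{HJ2} and here.

Let $\fa$ be an ideal in a normal local ring $R$, and let $X\to\Spec R$ be a
log resolution with $\fa\cO_X=\cO_X(-\sum d_\nu E_\nu)$. Write $v_\nu$ for the
valuation and $a_\nu$ for the log discrepancy of $E_\nu$, and write
$\nu\sim\mu$ if $E_\nu$ and $E_\mu$ are distinct and meet. For this
introduction, suppose that all $d_\nu$ are positive. A positive number $\xi$
is a jumping number \emph{supported at} $\mu$ if
$$
\xi=\frac{v_\mu(f)+a_\mu}{d_\mu}=\min_\nu\frac{v_\nu(f)+a_\nu}{d_\nu}
$$
for some nonzero $f\in R$. These numbers form a set $\cH^\fa_\mu$.

The initial form of $f$ in the graded ring of $v_\mu$ has a degree, and it has
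an order of vanishing along each intersection $E_\mu\cap E_\nu$. We record
these numbers in a semigroup $S_\mu$, which is the same for all the ideals in
question. Our main result, Theorem~\ref{main}, says that if $R$ is
$\Q$-Gorenstein and essentially of finite type over $\mathbb C$, then
$$
\cH^\fa_\mu=\Bigl\{\xi>0\Bigm|
\bigl(\xi d_\mu-a_\mu,\ (\lceil\xi d_\nu-a_\nu\rceil)_{\nu\sim\mu}\bigr)
\in S_\mu\Bigr\}.
$$
There is no restriction on the dimension or on the ideal. The divisors which
do not meet $E_\mu$ have disappeared. In particular, a positive local minimum
of $\nu\mapsto(v_\nu(f)+a_\nu)/d_\nu$ on the dual graph is always a jumping
number. Under a positivity condition, the formula reduces to the positivity of
one Euler characteristic on $E_\mu$.

In dimension two we eliminate the semigroup altogether. For every normal local
ring admitting a log resolution, with any residue field,
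Theorem~\ref{surface} says that $\xi$ is supported at an exceptional vertex
$\mu$ exactly when $\xi d_\mu-a_\mu$ is an integer and
$$
\chi(\cO_{E_\mu})-\sum_\nu\lceil\xi d_\nu-a_\nu\rceil\,E_\nu\cdot E_\mu
-\sum_{C\in\cC_\mu(\xi)}h^0(\cO_C)>0 .
$$
Here $\cC_\mu(\xi)$ is an explicit set of branches of the dual graph. At a
rational singularity it is read off from the numerical data. In
Example~\ref{regular} we recover the formula of \cite{HJ2} from this
inequality.

One would like to have a purely numerical formula in every dimension and
characteristic. This is impossible. In Example~\ref{threefold} we give two
ideals of finite colength in a three-dimensional regular local ring whose log
resolutions are deformation equivalent, but whose sets $\cH^\fa_\mu$ differ at
a Rees valuation. Thus generators of $S_\mu$ cannot in general be read off
from the dual graph, and we do not determine them. Example~\ref{charp} shows
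that the semigroup formula fails in dimension three in every positive
characteristic.

To prove the formula we modify a function, keeping its initial form, until its
local minimum becomes a global one. For divisors over a regular surface such a
principle was found combinatorially in \cite{HJ1}. We use instead the
injectivity theorem of Esnault and Viehweg \cite{EV}, in the form due to Ambro
\cite{A} and Fujino \cite{F}. Lifting sections by this theorem is an idea we
take from \cite{A}. Related restriction theorems for Cartier divisors appear
in \cite{FST} and \cite{KS}, and the case $f=1$ is closely related to a
theorem of Nicaise and Xu \cite{NX} (see Remark~\ref{zeta}). In dimension two
we restrict to a reduced divisor, as in \cite{T} and \cite{AADG}, and compute
the obstruction to lifting by duality.

\section{Preliminaries}

\subsubsection*{Log resolutions}

Throughout, $(R,\fm,\kappa)$ is a normal Noetherian local domain of dimension
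at least two, and $\fa$ is a nonzero proper ideal. We fix a log resolution
$\pi\colon X\to\Spec R$ of $\fa$ which is not an isomorphism. Thus $\pi$ is
projective and birational, $X$ is regular, $\fa\cO_X=\cO_X(-D)$, the
exceptional locus is a divisor, and its union $E=\sum E_\nu$ with $\Supp D$
has simple normal crossings. We consider two settings.
\begin{itemize}
\item[(I)] $R$ is $\Q$-Gorenstein and essentially of finite type over
$\mathbb C$. We put $K=K_X-\pi^*K_R$.
\item[(II)] $\dim R=2$, and $\kappa$ is arbitrary. The intersection form on
the exceptional curves is negative definite, and $K$ is the exceptional
$\Q$-divisor with $(K+E_\nu)\cdot E_\nu=-2\chi(\cO_{E_\nu})$ for every
exceptional $E_\nu$.
\end{itemize}
The two definitions of $K$ agree when both apply. In (II) a log resolution
exists, for instance, whenever $R$ is excellent \cite{L}. Dimensions, degrees
and intersection numbers are taken over $\kappa$. We write
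$$
D=\sum d_\nu E_\nu,\qquad K=\sum(a_\nu-1)E_\nu,
$$
and let $v_\nu$ be the valuation of $E_\nu$. A $\Q$-divisor $F$ is
\emph{antinef} if $-F$ is nef over $R$. The divisor $D$ is antinef. We
abbreviate $H^i(T,\cO_X(L)|_T)$ to $H^i(T,L)$.

\subsubsection*{Dual graph}

The vertices of the dual graph $\Gamma$ are the indices $\nu$. Distinct
vertices are \emph{neighbours}, $\nu\sim\mu$, if
$E_\nu\cap E_\mu\ne\emptyset$. A \emph{branch} at $\mu$ is a connected
component of $\Gamma\smallsetminus\{\mu\}$. We identify it with the
corresponding reduced divisor. In setting (II) we put $w_\nu=-E_\nu^2$ and
$\widehat d_\nu=-D\cdot E_\nu\ge0$ for every exceptional vertex $\nu$.

\begin{defn}
In setting {\rm(II)}, a branch is idle if all its vertices $\nu$ are
exceptional and satisfy $\widehat d_\nu=0$.
\end{defn}

\subsubsection*{Jumping numbers}

The multiplier ideals of $\fa$ are
$$
\cJ(\fa^\xi)=H^0(X,\lceil K-\xi D\rceil)
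=\{f\in R\mid v_\nu(f)+a_\nu>\xi d_\nu\text{ for all }\nu\}.
$$
They do not depend on $X$. A number $\xi>0$ is a \emph{jumping number} if
$\cJ(\fa^{\xi-\varepsilon})\ne\cJ(\fa^\xi)$. Here and below $\varepsilon$ is a
sufficiently small positive rational number.

\begin{defn}
Let $d_\mu>0$. A number $\xi>0$ is supported at $\mu$ if
$v_\mu(f)+a_\mu=\xi d_\mu$ for some $f\in\cJ(\fa^{\xi-\varepsilon})$. The set
of these numbers is denoted by $\cH^\fa_\mu$.
\end{defn}

The set $\cH^\fa_\mu$ depends only on $\fa$ and $v_\mu$, and the union of
these sets is the set of all jumping numbers. In \cite{HJ2} antinef divisors
are used in place of functions. This gives the same sets there, because the
exceptional part of $\dv f$ is antinef, and $\cO_X(-F)$ is globally generated
for every antinef exceptional divisor $F$ over a two-dimensional regular local
ring.

\begin{notation}
Given $\xi>0$, set
$$
Z=\sum z_\nu E_\nu:=\lfloor(\xi-\varepsilon)D-K\rfloor,
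$$
so that $\cJ(\fa^{\xi-\varepsilon})=H^0(X,-Z)$. If $d_\nu>0$, then
$z_\nu=\lceil\xi d_\nu-a_\nu\rceil$. If $d_\nu=0$, then $z_\nu$ is the least
integer greater than $-a_\nu$. Define $B=\sum b_\nu E_\nu$ by
\begin{equation}\label{B}
-Z=K+B-\xi D.
\end{equation}
Then
\begin{equation}\label{b}
0<b_\nu\le1\ \text{ if }d_\nu>0,\qquad 0\le b_\nu<1\ \text{ if }d_\nu=0.
\end{equation}
We call $\nu$ \emph{resonant} if $b_\nu=1$, that is, if $d_\nu>0$ and
$\xi d_\nu-a_\nu\in\Z$. This forces $\xi$ to be rational. For a resonant
vertex $\mu$ put
$$
W_\mu(\xi):=\operatorname{Im}\bigl(H^0(X,-Z)\to H^0(E_\mu,-Z)\bigr).
$$
If $E_\mu$ lies over $\fm$, we write $m_\mu(\xi):=\dim W_\mu(\xi)$.
\end{notation}

Directly from the definitions,
\begin{equation}\label{W}
\xi\in\cH^\fa_\mu\iff\mu\text{ is resonant and }W_\mu(\xi)\ne0.
\end{equation}
The vertices with $d_\nu=0$ are accounted for by the ideal
$$
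\fj:=\{f\in R\mid v_\nu(f)+a_\nu>0\text{ whenever }d_\nu=0\}.
$$
It contains all the multiplier ideals of $\fa$. If $\Spec R$ is log terminal
outside the zero set of $\fa$, for example regular there, then $\fj=R$.

\subsubsection*{Vanishing and injectivity}

We need the relative Kawamata--Viehweg vanishing theorem and the relative form
of Ambro's injectivity theorem \cite[Theorem 2.3]{A}.

\begin{thm}[{\cite[Theorem 1-2-3]{KMM}}]\label{KV}
In setting {\rm(I)}, if $F$ is an antinef $\Q$-divisor supported on $E$, then
$H^i(X,\lceil K-F\rceil)=0$ for $i>0$.
\end{thm}

\begin{thm}[{\cite[Theorem 6.1]{F}}]\label{AF}
Let $\varphi\colon Y\to U$ be a proper morphism of complex varieties with $Y$
smooth. Let $\Delta$ be a $\Q$-divisor on $Y$ with simple normal crossing
support and coefficients in $[0,1]$, and let $L$ be a divisor with
$L\sim_\Q K_Y+\Delta$. If $N$ is an effective divisor with
$\Supp N\subset\Supp\Delta$, then
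$R^i\varphi_*\cO_Y(L)\to R^i\varphi_*\cO_Y(L+N)$ is injective for every $i$.
\end{thm}

On surfaces vanishing is well known to hold in every characteristic
(cf.\ \cite{L}, \cite{S}). We recall the argument for the form we need.

\begin{lem}\label{van}
In setting {\rm(II)}, let $L=K+\Theta-cD$ be an integral divisor, where
$c\ge0$ and $\Theta$ is an effective $\Q$-divisor whose exceptional components
have coefficients less than one. Then $H^1(X,L)=0$.
\end{lem}

\begin{proof}
By the theorem on formal functions it suffices to prove $H^1(G,L)=0$ for every
effective exceptional divisor $G\ne0$. Let $\Theta_0$ be the exceptional part
of $\Theta$, and write $G-\Theta_0=G_+-G_-$ with $G_+$ and $G_-$ effective and
without common components. Then $\Supp G_+=\Supp G$ and
$(G-\Theta_0)\cdot G_+\le G_+^2<0$. Hence $(G-\Theta_0)\cdot E_i<0$ for some
$E_i\le G$. Since $(L-K-\Theta_0)\cdot E_i\ge0$, we get
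$$
(L-G+E_i)\cdot E_i>(K+E_i)\cdot E_i=\deg\omega_{E_i}.
$$
So $H^1(E_i,L-G+E_i)=0$, and the claim follows by induction from
$$
0\to\cO_{E_i}(L-G+E_i)\to\cO_G(L)\to\cO_{G-E_i}(L)\to0.
$$
\end{proof}

\section{Modifications of a function}

In this section and the next we are in setting (I), and $\mu$ is a vertex with
$d_\mu>0$. The \emph{initial form} of a nonzero $f\in R$ is its class in the
graded ring
$$
\bigoplus_{n\ge0}\{g\in R\mid v_\mu(g)\ge n\}/\{g\in R\mid v_\mu(g)>n\}.
$$
It determines a nonzero section of $\cO_{E_\mu}(-v_\mu(f)E_\mu)$, whose
divisor is $(\dv f-v_\mu(f)E_\mu)|_{E_\mu}$. For $\nu\sim\mu$, let $o_\nu(f)$
be the largest integer $j$ such that this divisor is at least
$jE_\nu|_{E_\mu}$. Then $o_\nu(f)$ depends only on the initial form, and
\begin{equation}\label{o}
o_\nu(f)\ge v_\nu(f),\qquad o_\nu(fg)\ge o_\nu(f)+o_\nu(g).
\end{equation}

We want to change $f$ into an element of $\cJ(\fa^{\xi-\varepsilon})$ without
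changing its initial form. The obstruction lies in $H^1(X,-Z-E_\mu)$. This
group need not vanish, but the following property is enough.

\begin{lem}\label{inj}
Suppose that $\mu$ is resonant. Let $N$ be an effective divisor supported on
$\Supp D$ and not having $E_\mu$ as a component. Then
$$
H^1(X,-Z-E_\mu)\longrightarrow H^1(X,N-Z-E_\mu)
$$
is injective.
\end{lem}

\begin{proof}
Choose a normal affine variety $U$ having $R$ as one of its local rings. After
shrinking $U$ we may assume that $K_U\sim_\Q0$, and that $\pi$ extends to a
log resolution $Y\to U$ of an extension of $\fa$. We keep the same names for
the divisors on $Y$. Take an integer $r>\xi$. As $\cO_Y(-rD)$ is globally
generated, Bertini's theorem gives a reduced divisor $G\sim-rD$, possibly
zero, which has no component in common with $E$ and for which $E+G$ has simple
normal crossings. Put
$$
\Delta=B-E_\mu+\frac\xi rG.
$$
By \eqref{b} and $b_\mu=1$, the coefficients of $\Delta$ lie in $[0,1]$, and
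$\Supp\Delta$ contains every component of $D$ other than $E_\mu$. By \eqref{B}
we have $-Z-E_\mu\sim_\Q K_Y+\Delta$. Now apply Theorem~\ref{AF} and localize.
\end{proof}

\begin{prop}\label{mod}
Let $\xi>0$. Suppose that $f\in\fj$ satisfies
$$
v_\mu(f)+a_\mu=\xi d_\mu\quad\text{and}\quad
o_\nu(f)+a_\nu\ge\xi d_\nu\ \text{ for every }\nu\sim\mu.
$$
Then there is $f'\in\cJ(\fa^{\xi-\varepsilon})$ with the same initial form as
$f$.
\end{prop}

\begin{proof}
The vertex $\mu$ is resonant, and $v_\mu(f)=z_\mu$. Because $f\in\fj$, we have
$v_\nu(f)\ge z_\nu$ whenever $d_\nu=0$. Hence
$$
N:=\sum_\nu\max\{0,\,z_\nu-v_\nu(f)\}\,E_\nu
$$
satisfies the assumptions of Lemma~\ref{inj}, and $f\in H^0(X,N-Z)$.

We also have $o_\nu(f)\ge z_\nu$ for every $\nu\sim\mu$. This is the
assumption if $d_\nu>0$, and it follows from \eqref{o} if $d_\nu=0$. The
divisors $E_\nu|_{E_\mu}$ have no common components, so $(\dv f-Z)|_{E_\mu}$
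is effective. In other words, the restriction of $f$ to $E_\mu$ is the image
of a section $s\in H^0(E_\mu,-Z)$ in the commutative diagram
$$
\begin{CD}
H^0(X,-Z)@>>>H^0(E_\mu,-Z)@>\partial>>H^1(X,-Z-E_\mu)\\
@VVV@VVV@VVV\\
H^0(X,N-Z)@>>>H^0(E_\mu,N-Z)@>>>H^1(X,N-Z-E_\mu).
\end{CD}
$$
The rows are exact, so the right vertical map kills $\partial s$.
Lemma~\ref{inj} gives $\partial s=0$. Therefore $s$ lifts to some
$f'\in H^0(X,-Z)$. Finally $f-f'\in H^0(X,N-Z-E_\mu)$, which gives
$v_\mu(f-f')>z_\mu=v_\mu(f)$.
\end{proof}

\section{Semigroup of a vertex}

\begin{defn}
The semigroup $S_\mu$ consists of the integer vectors
$(n,(n_\nu)_{\nu\sim\mu})$ for which there is a nonzero $f\in\fj$ with
$$
v_\mu(f)=n\quad\text{and}\quad o_\nu(f)\ge n_\nu\ \text{ for every }\nu\sim\mu.
$$
\end{defn}

By \eqref{o}, $S_\mu$ is closed under addition. When $\fj=R$, its projection
to the first coordinate is the value semigroup of $v_\mu$, and $S_\mu$ is
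determined by the graded ring of $v_\mu$ together with the divisors
$E_\nu|_{E_\mu}$.

The next result describes a range in which every section on $E_\mu$ is an
initial form. It plays the part of the conductor computation in
\cite[Proposition 21]{HJ2}. We use the following condition:
\begin{itemize}
\item[$(*)$] there is an effective antinef $\Q$-divisor $F=\sum c_\nu E_\nu$
with $c_\mu=d_\mu$ and $c_\nu<d_\nu$ for every resonant $\nu\sim\mu$.
\end{itemize}

\begin{prop}\label{cond}
If $\mu$ is resonant and $(*)$ holds, then $H^i(E_\mu,-Z)=0$ for $i>0$.
Moreover, every nonzero section of $\cO_{E_\mu}(-Z)$ is induced by some
$f\in\fj$ with $v_\mu(f)=z_\mu$ and $v_\nu(f)\ge z_\nu$ for all $\nu\sim\mu$.
\end{prop}

\begin{proof}
Take rational numbers $0<\delta\ll\eta\ll1$, and set
$$
D'=(\xi-\eta)D+\eta F,\quad Z'=\lfloor D'-K\rfloor,\quad
Z''=\lfloor(1-\delta)D'-K\rfloor.
$$
The divisor $D'$ is effective and antinef. Hence $Z'\ge Z''$ and
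$H^0(X,-Z'')\subset\fj$. By Theorem~\ref{KV}, the sheaves $\cO_X(-Z')$ and
$\cO_X(-Z'')$ have no higher cohomology.

The coefficient of $E_\nu$ in $D'-K$ is $z_\nu+b_\nu+\eta(c_\nu-d_\nu)$. For
$\nu=\mu$ it equals $z_\mu+1$, so $z'_\mu=z_\mu+1$ and $z''_\mu=z_\mu$. Let
$\nu\sim\mu$. If $d_\nu>0$, the coefficient lies strictly between $z_\nu$ and
$z_\nu+1$ by \eqref{b} and $(*)$. If $d_\nu=0$, the coefficients of $E_\nu$ in
$D'-K$ and in $(1-\delta)D'-K$ both lie between $z_\nu+b_\nu$ and
$z_\nu+b_\nu+\eta c_\nu$. In either case $z'_\nu=z''_\nu=z_\nu$.

Thus $Z'-Z''$ is the sum of $E_\mu$ and an effective divisor disjoint from
$E_\mu$, and $\cO_{E_\mu}(-Z)$ is a direct summand of
$\cO_X(-Z'')/\cO_X(-Z')$. This quotient has no higher cohomology, and all its
sections lift to $H^0(X,-Z'')$. Both claims follow.
\end{proof}

\section{Main results}

\begin{thm}\label{main}
Let $R$ be a $\Q$-Gorenstein normal local domain essentially of finite type
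over $\mathbb C$, and let $\fa$ be a nonzero proper ideal. For every vertex
$\mu$ with $d_\mu>0$,
\begin{equation}\label{formula}
\cH^\fa_\mu=\Bigl\{\xi>0\Bigm|
\bigl(\xi d_\mu-a_\mu,\ (\lceil\xi d_\nu-a_\nu\rceil)_{\nu\sim\mu}\bigr)
\in S_\mu\Bigr\}.
\end{equation}
If moreover $E_\mu$ lies over $\fm$, $\mu$ is resonant and $(*)$ holds, then
\begin{equation}\label{RR}
m_\mu(\xi)=\chi\Bigl(\cO_{E_\mu}\bigl(-z_\mu E_\mu
-\textstyle\sum_{\nu\sim\mu}z_\nu E_\nu\bigr)\Bigr),
\end{equation}
and $\xi\in\cH^\fa_\mu$ if and only if this number is positive.
\end{thm}

\begin{rem}
By the Riemann--Roch theorem, \eqref{RR} is a polynomial in $z_\mu$ and the
$z_\nu$ whose coefficients are given by intersection numbers on $E_\mu$.
Condition $(*)$ holds with $F=D$ if no neighbour of $\mu$ is resonant. It
holds for all $\mu$ and $\xi$ if $-D$ is ample over $R$, since one may take a
multiple of $D+\eta E_\mu$ with $\eta>0$ small.
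\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\xi\in\cH^\fa_\mu$, and choose
$f\in\cJ(\fa^{\xi-\varepsilon})\subset\fj$ with $v_\mu(f)=\xi d_\mu-a_\mu$.
Then $o_\nu(f)\ge v_\nu(f)\ge\lceil\xi d_\nu-a_\nu\rceil$ for $\nu\sim\mu$, so
the vector in \eqref{formula} belongs to $S_\mu$.

Conversely, if this vector belongs to $S_\mu$, then some $f\in\fj$ satisfies
the assumptions of Proposition~\ref{mod}. We obtain
$f'\in\cJ(\fa^{\xi-\varepsilon})$ with $v_\mu(f')+a_\mu=\xi d_\mu$, and so
$\xi\in\cH^\fa_\mu$.

Under the additional assumptions, Propositions \ref{cond} and \ref{mod} show
that $W_\mu(\xi)=H^0(E_\mu,-Z)$ and that the higher cohomology vanishes. This
proves \eqref{RR}, and the last claim follows from \eqref{W}.
\end{proof}

\begin{cor}
In setting {\rm(I)}, suppose that $R$ is log terminal. If two ideals $\fa$ and
$\fb$ have the same value $d_\mu>0$ and the same initial forms of degree
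$d_\mu$, then $\cH^\fa_\mu=\cH^\fb_\mu$.
\end{cor}

\begin{proof}
Work on a log resolution of $\fa\fb$ on which $v_\mu$ appears. For a neighbour
$\nu$ of $\mu$, the number $v_\nu(\fa)$ is the minimum of $o_\nu(f)$ over all
$f\in\fa$ with $v_\mu(f)=d_\mu$. Indeed, it is a lower bound by \eqref{o}, and
it is attained by an element generating $\fa\cO_X$ at a point of
$E_\mu\cap E_\nu$. Hence $v_\nu(\fa)=v_\nu(\fb)$. Since $\fj=R$ for both
ideals, the claim follows from \eqref{formula}.
\end{proof}

\begin{cor}\label{strata}
In setting {\rm(I)}, let $0\ne f\in\fj$ and $\xi>0$. Let $T$ be a connected
component of $E_1\cap\dots\cap E_r$, $r\ge2$, which meets no other component
of $E$ or of $\dv f$. If $v_i(f)+a_i=\xi d_i$ for $i=1,\dots,r$, then $\xi$ is
a jumping number supported at each of these vertices.
\end{cor}

\begin{proof}
Each $d_i$ is positive, as $f\in\fj$. Blow up $T$, and let $\mu$ be the new
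vertex. Its neighbours are $1,\dots,r$, and the numbers $d_\mu$, $a_\mu$ and
$v_\mu(f)$ are the sums of the $d_i$, the $a_i$ and the $v_i(f)$,
respectively. Proposition~\ref{mod} gives $f'\in\cJ(\fa^{\xi-\varepsilon})$
with
$$
\sum_i(\xi d_i-a_i)=v_\mu(f')\ge\sum_iv_i(f').
$$
As $v_i(f')\ge\xi d_i-a_i$ for every $i$, equality holds for every $i$.
\end{proof}

\begin{rem}\label{zeta}
Let $R$ be the local ring of $\mathbb C^n$ at the origin. If $f=1$, then $f'$
is a unit, so $\xi$ is the log canonical threshold. This is the conclusion of
\cite[Theorem 2.4]{NX}, proved there by the minimal model program. For general
$f$, consider the local topological zeta function of a function $g$ and the
form $f\,dx_1\wedge\dots\wedge dx_n$ (see \cite{V}). By its definition, a pole
$-\xi$ of order $n$ requires a point $T$ as in Corollary~\ref{strata} on a log
resolution of $fg$. Hence $\xi$ is then a jumping number of $(g)$.
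\end{rem}

We turn to dimension two. For a resonant exceptional vertex $\mu$, let
$\cC_\mu(\xi)$ be the set of idle branches $C$ at $\mu$ such that all vertices
of $C$ are resonant and
\begin{equation}\label{iso}
\cO_C(-Z-E_\mu)\cong\omega_C,
\end{equation}
where $\omega_C$ is the dualizing sheaf of the projective curve $C$ over
$\kappa$.

\begin{thm}\label{surface}
Let $R$ be a two-dimensional normal local domain, and let $\fa$ be a nonzero
proper ideal having a log resolution. If $\mu$ is exceptional, $\xi>0$ and
$\xi d_\mu-a_\mu\in\Z$, then
\begin{multline}\label{m}
m_\mu(\xi)=\chi(\cO_{E_\mu})+w_\mu(\xi d_\mu-a_\mu)\\
-\sum_{\nu\sim\mu}\lceil\xi d_\nu-a_\nu\rceil\,E_\nu\cdot E_\mu
-\sum_{C\in\cC_\mu(\xi)}h^0(\cO_C).
\end{multline}
The set $\cH^\fa_\mu$ consists of those $\xi$ as above for which this number
is positive. Condition \eqref{iso} may be omitted for a branch with
$H^1(\cO_C)=0$. If $\mu$ is not exceptional, then
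$\cH^\fa_\mu=\frac1{d_\mu}\Z_{>0}$.
\end{thm}

\begin{rem}
The group $H^1(\cO_C)$ vanishes for every idle branch if $R$ has a rational
singularity. It also vanishes if $\kappa$ is algebraically closed and the
exceptional curve is a tree of smooth rational curves. In both cases \eqref{m}
is a numerical formula. When $\kappa$ is algebraically closed, the last sum is
just the number of branches in $\cC_\mu(\xi)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{surface}]
All $d_\nu$ are positive, and $H^2$ vanishes for coherent sheaves on $X$. By
\eqref{W} we may assume that $\mu$ is resonant. Put $L=-Z-E_\mu$. Since
$-Z=K+(B-\varepsilon D)-(\xi-\varepsilon)D$, Lemma~\ref{van} gives
$H^1(X,-Z)=0$. It follows that $H^1(E_\mu,-Z)=0$ and that
\begin{equation}\label{seq}
0\to W_\mu(\xi)\to H^0(E_\mu,-Z)\to H^1(X,L)\to0
\end{equation}
is exact. If $\mu$ is not exceptional, then $a_\mu=1$ and $E_\mu$ is an affine
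curve. The middle term of \eqref{seq} then has infinite length and the last
term has finite length. So $W_\mu(\xi)\ne0$, which proves the last assertion.

Let $\mu$ be exceptional. The first three terms on the right of \eqref{m} add
up to $\chi(\cO_{E_\mu}(-Z))$. It remains to show that the last sum is the
dimension of $H^1(X,L)$.

Let $H$ be the sum of the resonant exceptional curves other than $E_\mu$.
Lemma~\ref{van} applies to $L-H=K+(B-E_\mu-H)-\xi D$, and therefore
$$
H^1(X,L)\cong H^1(H,L)=\bigoplus_CH^1(C,L),
$$
where $C$ runs through the connected components of $H$. Each $C$ is a reduced
Gorenstein curve. By duality, $h^1(C,L)=h^0(\cM)$ for the invertible sheaf
$\cM=\omega_C\otimes\cO_C(-L)$. For a component $E_i$ of $C$ we have
$\omega_C|_{E_i}\cong\omega_{E_i}(C-E_i)$, so \eqref{B} yields
$$
-\deg\cM|_{E_i}=(L-K-C)\cdot E_i=(B-E_\mu-C)\cdot E_i+\xi\widehat d_i.
$$
By \eqref{b}, the divisor $B-E_\mu-C$ is effective, and its support consists
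of all components of $E$ except $E_\mu$ and those of $C$. Hence all the
degrees of $\cM$ are nonpositive. They all vanish exactly when $C$ meets no
further component of $E$ besides $E_\mu$ and $\widehat d_i=0$ on $C$, that is,
when $C$ is an idle branch. Conversely, an idle branch consisting of resonant
vertices is a connected component of $H$.

On each component of $C$, a section of $\cM$ vanishes either identically or
nowhere. As $C$ is connected and reduced, a nonzero section trivializes $\cM$.
Thus $h^0(\cM)=h^0(\cO_C)$ if $C\in\cC_\mu(\xi)$, and $h^0(\cM)=0$ otherwise.
This proves \eqref{m}.

Finally, if all degrees of $\cM$ vanish and $H^1(\cO_C)=0$, then
$\chi(\cM)=\chi(\cO_C)>0$. So $\cM$ has a nonzero section, and \eqref{iso}
holds.
\end{proof}

\section{Examples}

\subsubsection*{Regular surfaces}

\begin{exmp}\label{regular}
We deduce \cite[Theorem 23]{HJ2}. Let $R$ be regular of dimension two, let
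$\kappa$ be algebraically closed, and let $\fa$ have finite colength. Then
$\Gamma$ is a tree of rational curves and the $a_\nu$ are integers. Suppose
that $t=\xi d_\mu$ is an integer, and let $r$ be the number of neighbours of
$\mu$. If $r=0$, then \eqref{m} reads $m_\mu(\xi)=t-1$. Assume $r\ge1$.

Let $(V_{i,j})$ be the inverse of $(-E_i\cdot E_j)$, and put $V=V_{\mu,\mu}$.
For $\nu\sim\mu$ let $C_\nu$ be the branch containing $\nu$, and set
$$
\Psi_\nu=\sum_{i\in C_\nu}\widehat d_iV_{\mu,i},\qquad
s_\nu=\gcd\{V_{\mu,i}\mid i\in C_\nu\cup\{\mu\}\},\qquad e_\nu=V/s_\nu.
$$
We use two properties of the matrix. The $e_\nu$ are pairwise coprime by
\cite[Proposition 21 and Remark 22]{HJ2}, and
$Vd_\nu=V_{\mu,\nu}d_\mu+\Psi_\nu$ by \cite[Lemma 10]{HJ2}. The definitions of
$(V_{i,j})$ and $K$ also give
$$
w_\mu V-\sum_{\nu\sim\mu}V_{\mu,\nu}=1,\qquad
w_\mu a_\mu-\sum_{\nu\sim\mu}a_\nu=2-r.
$$
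Since $e_\nu$ divides $s_{\nu'}$ for $\nu'\ne\nu$, we get
$V_{\mu,\nu}\equiv-1\pmod{e_\nu}$.

The branch $C_\nu$ is idle exactly when $\Psi_\nu=0$. In this case
$\xi d_i=tV_{\mu,i}/V$ on $C_\nu$, since both sides solve the same nonsingular
linear system. If in addition $\nu$ is resonant, then $e_\nu$ divides $t$, and
so the whole branch is resonant. Hence \eqref{m} becomes
$$
m_\mu(\xi)=w_\mu t+r-1-\sum_{\nu\sim\mu}u_\nu,\qquad
u_\nu=\begin{cases}
\lfloor\xi d_\nu\rfloor+1&\text{if }\Psi_\nu=0,\\
\lceil\xi d_\nu\rceil&\text{if }\Psi_\nu>0.
\end{cases}
$$
This is positive if and only if there are integers $u'_\nu\ge u_\nu$ with sum
$w_\mu t+r-2$. In terms of $y_\nu=Vu'_\nu-tV_{\mu,\nu}$ the conditions are
$$
y_\nu>0,\quad y_\nu\ge\xi\Psi_\nu,\quad\sum y_\nu=t+(r-2)V,\quad
V\mid y_\nu+tV_{\mu,\nu}.
$$
The last one may be replaced by $s_\nu\mid y_\nu$. Indeed, the numbers
$y_\nu+tV_{\mu,\nu}$ add up to zero modulo $V$, and the subgroups
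$s_\nu\Z/V\Z$ have pairwise coprime orders. Therefore $\xi\in\cH^\fa_\mu$ if
and only if
$$
t+(r-2)V-\sum_{\nu\sim\mu}s_\nu\max\{1,\lceil\xi\Psi_\nu/s_\nu\rceil\}
\in\langle s_\nu\mid\nu\sim\mu\rangle,
$$
which is the formula of Hyry and J\"arvilehto.
\end{exmp}

\subsubsection*{Singular surfaces}

\begin{exmp}
Let $\fa$ be the maximal ideal of a rational double point of type $E_8$ over
an algebraically closed field (cf.\ \cite{T}). On the minimal resolution all
$a_\nu$ equal one. The vertex $\mu$ of valence three has $d_\mu=6$. The values
of $d_\nu$ on its branches are $(3)$, $(4,2)$ and $(5,4,3,2)$, and the first
two branches are idle. We get
$$
m_\mu(t/6)=2t-\lfloor t/2\rfloor-\lfloor2t/3\rfloor-\lceil5t/6\rceil,
$$
so $\cH^\fa_\mu=\frac16+\Z_{\ge0}$. At the end $\tau$ of the long branch,
$m_\tau(t/2)=\lceil t/2\rceil-1$, and
$\cH^\fa_\tau=\{\frac32,2,\frac52,\dots\}$.
\end{exmp}

For the next two examples, let $A\subset\mathbb P^2_{\mathbb C}$ be a smooth
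cubic with equation $g$, and let $\lambda$ be the class of a line on $A$.
Choose $P\in A$ with $6P\sim2\lambda$, and let $q$ be a quadratic form cutting
out $6P$. The point $P$ may be a flex. It may also fail to be one, in which
case $\lambda-3P$ has order two. Using torsion on a cubic to separate
combinatorially equal configurations is familiar from Zariski pairs \cite{Ar}.

\begin{exmp}
Let $R$ be the local ring at the vertex of the cone over $A$, and let
$\fa=(q)+\fm^{14}$. Blowing up the vertex, then $P$, and then one more point
gives a log resolution with a chain $E_0,E_1,E_2$, where $E_0\cong A$ and
$$
(w_\nu)=(4,2,1),\qquad(d_\nu)=(2,8,14),\qquad(a_\nu)=(0,1,2).
$$
The only idle branch at $\mu=1$ is $E_0$, and
$$
m_1(t/8)=2t+1-\lceil t/4\rceil-\lceil7t/4\rceil-\#\cC_1(t/8).
$$
This vanishes unless $t=4j$. In that case
$\cO_{E_0}(-Z-E_1)\cong\cO_A(j(\lambda-3P))$, and $m_1(t/8)$ is zero or one
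according as this sheaf is trivial or not. So $\cH^\fa_1$ is empty if $P$ is a
flex, and it is $\frac12+\Z_{\ge0}$ otherwise. Condition \eqref{iso} is
therefore needed, although the set of all jumping numbers is determined by the
numerical data \cite{KLN}.
\end{exmp}

\subsubsection*{Dimension three}

\begin{exmp}\label{threefold}
Let $R$ be the local ring of $\mathbb C^3$ at the origin, and put
$$
\fa_P=(g^8,\,g^6q^3)+\fm^{25}.
$$
We show that these ideals have log resolutions with the same numerical data,
and that for a certain Rees valuation $v_\mu$,
\begin{equation}\label{flex}
\tfrac16\in\cH^{\fa_P}_\mu\iff P\text{ is not a flex.}
\end{equation}

Let $Y$ be the blowup of the origin, $E_0=\mathbb P^2$ its exceptional
divisor, and $\rho\colon Y\to\mathbb P^2$ the projection. Let $t$ be a linear
form not vanishing at $P$, put $u=g/t^3$, and let $w\in\cO_{\mathbb P^2,P}$
restrict to a uniformizer on $A$. Then $t,u,w$ are regular parameters of $Y$
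at $P\in E_0$. There $\fa_P$ generates $t^{24}(t,u^8,u^6\tilde q^3)$, where
$\tilde q=q/t^2$ is congruent modulo $u$ to a unit times $w^6$. Every
valuation $v$ that is nonnegative on $\cO_{Y,P}$ satisfies
$$
\min\{2v(u),3v(\tilde q)\}=2\min\{v(u),9v(w)\},
$$
as one sees by separating the cases $v(u)\le9v(w)$ and $v(u)>9v(w)$. So at $P$
the ideal $\fa_P\cO_Y$ has the same integral closure as
$$
I=t^{24}\bigl((t)+u^6(u,w^9)^2\bigr).
$$
At the other points of $E_0$, either $g$ or $q$ does not vanish. It follows
that $\fa_P\cO_Y$ has everywhere the same integral closure as
$$
\cI_P=\cI_{E_0}^{24}\bigl(\cI_{E_0}
+\cI_{\rho^{-1}(A)}^6\,\cI_{\rho^{-1}(9P)}^2\bigr),
$$
where $9P$ is regarded as a subscheme of $A$.

The sheaf $\cI_P$ is defined for every $P\in A$, and these sheaves form an
ideal sheaf on $Y\times A$. Locally it is the pullback of the monomial ideal
$I$ under an \'etale $A$-morphism to $\mathbb A^3\times A$. Apply to it a
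principalization which commutes with smooth morphisms and is an isomorphism
outside the zero set \cite[Theorem 3.35]{K}. We get a smooth family
$(X_P)_{P\in A}$ whose exceptional divisor has relative normal crossings, with
all strata smooth and proper over $A$. When $6P\sim2\lambda$, the fibre $X_P$
is a log resolution of $\fa_P$. As $A$ is connected, these resolutions have
the same dual complex, the same $d_\nu$ and $a_\nu$, and the same intersection
numbers of the $E_\nu$ and the Chern classes.

Let $v_\mu$ be the monomial valuation giving $t,u,w$ the weights $72,9,1$. It
corresponds to the compact facet of the Newton polyhedron of $I$. Hence it is
a Rees valuation, and it appears throughout the family. We have $d_\mu=1800$
and $a_\mu=3\cdot72+9+1=226$, so that $d_\mu/6-a_\mu=74$.

Elements of $\fm^2$ have value at least $144$. Consequently $v_\mu(f)=74$ if
and only if $f\in\fm$ and the linear part of $f$ defines a line meeting $A$ at
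$P$ with multiplicity exactly two. At a flex there is no such line, so
$\frac16\notin\cH^{\fa_P}_\mu$.

If $P$ is not a flex, let $f$ define the tangent line. Let $\nu\sim\mu$. The
centre of $v_\nu$ on $Y$ contains $P$, so the values $\alpha,\beta,\gamma$ of
$t,u,w$ are nonnegative. We have
\begin{gather*}
a_\nu\ge3\alpha+\beta+\gamma,\qquad
v_\nu(f)\ge\alpha+\min\{\beta,2\gamma\},\\
d_\nu\le24\alpha+6\beta+\min\{2\beta,18\gamma\}.
\end{gather*}
The first inequality holds because
$\frac{dt}t\wedge\frac{du}u\wedge\frac{dw}w$ has at most a simple pole along
$E_\nu$. Together they give $v_\nu(f)+a_\nu\ge d_\nu/6$. Theorem~\ref{main}
now shows that $\frac16\in\cH^{\fa_P}_\mu$, which proves \eqref{flex}.
\end{exmp}

\subsubsection*{Positive characteristic}

\begin{exmp}\label{charp}
Let $\kappa$ be algebraically closed of characteristic $p>0$, and let
$R=\kappa[x,y,t]_{(x,y,t)}$. Ideals of $R$ have log resolutions \cite{C}, so
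both sides of \eqref{formula} are defined. We show that they can differ. Write
$p=2i+3j$ with $i,j\ge0$, and put
$$
g=y^2-x^3-t^7,\qquad h=x^iy^j-t^p,\qquad\fa=(g^ph).
$$
Substitute $x=t^2x_1$ and $y=t^3x_1(1+w)$. The Jacobian is $t^5x_1$, and
$$
u:=g/t^6=x_1^2\bigl((1+w)^2-x_1\bigr)-t.
$$
Thus $u,t,w$ are regular parameters of the local ring $O$ at the point
$x_1=1$, $t=w=0$. Modulo $(u,t)$ we have $x_1\equiv(1+w)^2$, and hence
$$
h/t^p\equiv(1+w)^p-1=w^p.
$$
Put $u'=u/w^{p+1}$ and $t'=t/w^{p+1}$, and let $O'$ be the localization of
$O[u',t']$ at $(u',t',w)$. Up to units of $O'$,
$$
g^ph=(ut^7w)^p,\qquad
t\,dx\wedge dy\wedge dt
=ut^7w\ \frac{du'}{u'}\wedge\frac{dt'}{t'}\wedge\frac{dw}w.
$$

Let $v_\mu$ be the order valuation of $O'$, and let $v_\tau$ be the monomial
valuation giving $x,y,t$ the weights $14,21,6$. Choose a log resolution of
$\fa$ on which both appear and which dominates a projective model having $O'$
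as a local ring. For $\nu\sim\mu$ the valuation $v_\nu$ is nonnegative on
$O'$, so the last display gives
$$
v_\mu(t)+a_\mu=d_\mu/p,\qquad v_\nu(t)+a_\nu\ge d_\nu/p.
$$
Hence $1/p$ belongs to the right-hand side of \eqref{formula}.

On the other hand, $v_\mu(x)=2v_\mu(t)$ and $v_\mu(y)=3v_\mu(t)$. So if
$v_\mu(f)=v_\mu(t)$, then the monomial $t$ occurs in the expansion of $f$, and
$$
v_\tau(f)+a_\tau\le6+41<48=d_\tau/p.
$$
No such $f$ lies in $\cJ(\fa^{1/p-\varepsilon})$. Therefore
$1/p\notin\cH^\fa_\mu$.
\end{exmp}

\end{document}
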